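\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\F}{\mathbb F_2}
\newcommand{\BPR}{BP\mathbb R}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[The Bredon--L\"offler conjecture in $\Ext_A(\F,\F)$]{On a Conjecture of Bredon and L\"offler in the Cohomology of the Steenrod Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The Bredon--L\"offler conjecture predicts that the root invariant never more than triples a positive stem. We prove its algebraic form for every class in the mod 2 Adams $E_2$-term on or below the line of slope $1/7$. We also show that the factor by which the stem grows tends to $2$, the least possible value, as the slope tends to zero. Two complementary results treat classes detected on a fixed $A(r)$ and homotopy classes of small Adams filtration.

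\section{Introduction and Statement of Results}\label{Intro}

We work at the prime 2. Let $A$ be the Steenrod algebra and $A(r)$ the sub-Hopf algebra generated by $Sq^1,\dots,Sq^{2^r}$. Write $H^*B$ for $\Ext_B(\F,\F)$, and $|z|=t-s$ for the stem of $z\in H^{s,t}A$.

Let $P_{-N}$ be the stunted real projective spectrum with bottom cell in dimension $-N$. By Lin's theorem \cite{Lin80}, a nonzero element $\alpha$ of the stable stems has nonzero image under $S^0\to\Sigma P_{-N}$ for large $N$. For the least such $N$, the image comes from the bottom cell. The resulting coset, in stem $|\alpha|+N-1$, is Mahowald's \emph{root invariant} $R(\alpha)$ \cite{MR}. By \cite{LDMA}, the same construction applies to
\[
H^{s,t}A\longrightarrow \Ext_A^{s,t}(H^*\Sigma P_{-N},\F),
\]
and gives the \emph{algebraic root invariant} $R(z)\subset H^{s,t+N-1}A$ of a nonzero class $z$.

Root invariants are expected to turn $v_n$-periodic families into $v_{n+1}$-periodic ones. This expectation is a main motivation for the study of the powers of $v_n$ in $H^*A(r)$ by Mahowald and Shick \cite{MS,Shick}; see \cite{Shick26} for a recent account. A basic question is how far the stem can move. In one direction there is the following answer.

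\begin{thm}[\cite{Jones,MR}]\label{lower}
We have $|R(\alpha)|\ge 2|\alpha|$, and $|R(z)|\ge 2|z|+s$ for $z\in H^{s,t}A$.
\end{thm}

In the other direction there is a conjecture, due to Bredon and L\"offler and independently to Mahowald and Ravenel (see \cite{BG} and \cite[Conjecture 1.29]{HLSX}).

\begin{conj}\label{BL}
In positive stems,
\[
\text{\rm (a)}\quad |R(\alpha)|\le 3|\alpha|,\qquad\qquad \text{\rm (b)}\quad |R(z)|\le 3|z|.
\]
\end{conj}

The constant is $|v_2|/|v_1|$, and it is attained by $R(h_1)=h_2$. Bruner and Greenlees verified (b) by computer in a range \cite{BG}, extending calculations of Mahowald and Shick. Bruner proved a weakened form of (b) in \cite{Bruner}. Our main result is a family of inequalities valid for every class.

\begin{thm}\label{main}
For every nonzero $z\in H^{s,t}A$ and every integer $c\ge0$,
\[
|R(z)|\ \le\ 2|z|+\frac{(4c+8)\,t+2^{c+3}s}{c^2+5c+8}.
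\]
\end{thm}

\begin{cor}\label{maincor}
Let $z\in H^{s,t}A$ be a nonzero class in a positive stem.
\begin{enumerate}
\item[(i)] We have $|R(z)|\le \frac{21}{8}t$. In particular, Conjecture \ref{BL}(b) holds whenever $|z|\ge 7s$.
\item[(ii)] We have
\[
2|z|+s\ \le\ |R(z)|\ \le\ 2|z|+\frac{4t}{\log_2(t/s)}.
\]
Thus $|R(z)|/|z|\to 2$, uniformly in $z$, as $s/|z|\to0$.
\item[(iii)] With no restriction on $s$, we have $|R(z)|\le (42|z|+36)/11$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), take $c=3$. For (ii), choose $c$ with $2^c\le t/s<2^{c+1}$, and use Theorem \ref{lower} and $(c+1)(c+4)\le c^2+5c+8$. For (iii), take $c=2$ and use Adams' vanishing line $2s\le |z|+3$ \cite{Adams}.
\end{proof}

Above the line of slope $1/7$, the finite sub-Hopf algebras give the conjectured factor up to an additive error.

\begin{thm}\label{finite}
For each $r$ there is a constant $K_r$ such that $|R(z)|\le 3|z|+K_r$ for every $z\in H^*A$ in a positive stem whose restriction to $H^*A(r)$ is nonzero.
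\end{thm}

For homotopy classes we have the following.

\begin{thm}\label{top}
If $\alpha\ne0$ has Adams filtration $s$, then $|R(\alpha)|<2|\alpha|+2^s$. In particular, Conjecture \ref{BL}(a) holds whenever $s\le\log_2(|\alpha|+1)$.
\end{thm}

We do not prove either part of Conjecture \ref{BL} in full. Our results leave (b) open for $|z|<7s$, and (a) open in larger Adams filtrations.

The proof of Theorem \ref{main} uses the Borel $C_2$-equivariant dual Steenrod algebra in the coordinates of Hu and Kriz \cite{HK}, which we derive directly below. Its starting point is the calculation of \cite{LDMA}, in a form close to that of Hahn and Wilson \cite{HW}. We simplify the cobar complex by cancelling generators in pairs, a standard device of algebraic Morse theory \cite{Sk}. The new ingredient is a family of filtrations that count binary carries and so control the cancellations.

\section{The Cobar Complex of Projective Space}\label{Cobar}

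Write $A_*=\F[\xi_1,\xi_2,\dots]$ and $\xi(X)=\sum_{i\ge0}\xi_iX^{2^i}$, with $\xi_0=1$. The coproduct corresponds to composition of such series. We have
\[
H_*\Sigma P_{-N}=\F((x))/x^N\F[[x]],\qquad |x|=-1,
\]
with right coaction $x\mapsto\xi(x)$, and $S^0\to\Sigma P_{-N}$ picks out the class $1$.

Let $\widehat C$ be the completed cobar complex of $\F((x))$. Its elements are homogeneous infinite sums of monomials $x^i[\gamma_1|\cdots|\gamma_s]$. We call $\sum|\gamma_b|$ the \emph{order} of such a monomial. In internal degree $t$, the cobar complex of $\Sigma P_{-N}$ is the quotient of $\widehat C$ by the terms of order at least $t+N$. So the internal degree of $R(z)$ exceeds an integer $B$ exactly when $z$ is a coboundary in $\widehat C$ modulo terms of order greater than $B$.

We now change coordinates. Let $\Theta=\F[\theta_1,\theta_2,\dots]$ be a second copy of $A_*$, with series $\theta(X)$ and normalized cobar complex $\Omega$. Consider the Hopf algebroid
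\[
(\F[u],\Gamma),\qquad \Gamma=\F[u,u']\otimes\Theta,\qquad |u|=|u'|=1,
\]
in which a morphism from $u$ to $u'$ is any series $\theta$. Put
\[
\tau_j=u^{2^j}+\sum_{i=0}^j\theta_{j-i}^{2^i}(u')^{2^i},\qquad |\tau_j|=2^j.
\]
This is monic of degree $2^j$ in $u'$. Hence the square-free monomials in the $\tau_j$ form a basis of $\Gamma$ over $\F[u]\otimes\Theta$. The definition gives
\begin{gather}
u'=u+\tau_0,\qquad \tau_j^2=\tau_{j+1}+\theta_{j+1}u',\label{rel}\\
\psi(\tau_j)=\tau_j\otimes1+\sum_{i\le j}\theta_{j-i}^{2^i}\otimes\tau_i,\label{cop}\\
(u')^{2^j}=u^{2^j}+\tau_j+\sum_{i<j}p_{j,i}\,(u^{2^i}+\tau_i),\label{unit}
\end{gather}
for certain $p_{j,i}\in\Theta$ of positive degree.

Let $C$ be the normalized cobar complex of $\Gamma$. It has a basis of \emph{words} $u^\nu[\gamma_1|\cdots|\gamma_s]$, where each $\gamma_b\neq1$ is a monomial in the $\theta$'s times a square-free monomial in the $\tau$'s. To a word containing the factors $\tau_{j_1},\dots,\tau_{j_n}$ we attach three numbers:
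\[
\nu,\qquad n,\qquad \ell=\nu+2^{j_1}+\dots+2^{j_n}.
\]
We define the \emph{order} of a word of internal degree $T$ to be $2(T-\nu)-n$.

\begin{lem}\label{compare}
Let $z\in\Omega^{s,t}$ represent a nonzero class whose root invariant has internal degree greater than $B$, and let $2^L>\max(B,t)$. Then $u^{2^L}z\in C$ is a coboundary plus a sum of words of order greater than $B$.
\end{lem}

\begin{proof}
The complex $\widehat C$ is the cobar complex of the completed Hopf algebroid $(\F((x)),A_*((x)))$. Put $\phi_u(X)=X+uX^2$. The formulas
\[
u=x^{-1},\qquad u'=\xi(x)^{-1},\qquad \theta=\phi_{u'}\circ\xi\circ\phi_u^{-1}
\]
respect composition, so they define a chain map $C\to\widehat C$. They also exhibit $\phi_u$ as a natural isomorphism between the functors $\xi$ and $\theta$ from this groupoid to $\operatorname{Spec}A_*$. Naturally isomorphic functors induce chain homotopic maps of cobar complexes. Thus $z$, written in the $\theta$'s, is cohomologous in $\widehat C$ to the same cocycle written in the $\xi$'s.

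The formula for $\theta$ says that $\theta_{j+1}+u^{2^j}\theta_j=\xi_{j+1}+u'\xi_j^2$. Put $Y_j=\sum_{i\ge j}\xi_ix^{2^i}$. Induction, using this recursion and \eqref{rel}, gives
\[
\theta_j=u^{2^j}(Y_{j+1}+u'Y_j^2),\qquad \tau_j=u^{2^j}u'Y_{j+1}.
\]
So the terms of lowest order in $\theta_j$ and $\tau_j$ are $x^{2^j-1}\xi_j^2$ and $x^{2^j-1}\xi_{j+1}$. It follows that a word maps to a single monomial of the same order, plus terms of higher order. In internal degree $T=t+2^L$, every monomial of order at most $B$ arises in this way from exactly one word; the required exponent $\nu$ is nonnegative because $T\ge B$. Therefore $C\to\widehat C$ is an isomorphism in degree $T$ modulo order greater than $B$.

Finally, $(u'/u)^{2^L}=1$ modulo order $2^L$. So multiplication by $u^{2^L}$ is a chain isomorphism from degree $t$ to degree $T$ of the truncation of $\widehat C$.
\end{proof}

\section{Strategy of the proof}\label{Strategy}

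We will construct a chain map
\[
\rho:C^{*,\,t+2^L}\longrightarrow\Omega^{*,t},\qquad \rho(u^{2^L}\omega)=\omega,
\]
that kills all words of large order. Applying $\rho$ to the conclusion of Lemma \ref{compare} then bounds $R(z)$. A word of large order has an exponent $\nu$ far below $2^L$, so we must limit the amount by which $\rho$ can raise $\nu$.

Concatenation makes $C$ a differential graded right $\Omega$-module, which is free if the differential is ignored. We obtain $\rho$ from a sequence of quotients
\[
C\to C_0\to C_1\to\dots\to C_L
\]
of the same kind. Write $u_j=u^{2^j}$, and regard $u^\nu$ as a square-free monomial in the $u_j$. The generators of $C_k$ will be the monomials in the $u_j$ and in polynomial variables $v_j=[\tau_j]$, for $j\ge k$. We pass from $C_k$ to $C_{k+1}$ by cancelling $u_k$ against $v_k$.

The key estimate says that this step must use up $k+3$ of the $v$'s in order to raise $\nu$ by $2^{k+1}$. At most $s$ of the $v$'s are available, which controls the steps with $k$ small. Every $v$ in $C_k$ has degree at least $2^k$, which controls the steps with $k$ large.

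Here is the cancellation procedure. A map of free $\Omega$-modules \emph{does not raise} a function $\Pi$ on generators if it sends each generator $y$ to a sum of terms $y'\omega$ with $\Pi(y')\le\Pi(y)$.

\begin{lem}\label{cancel}
Let $X$ be a differential graded $\Omega$-module, free on generators $G\sqcup U\sqcup\partial U$, where $\partial:U\to\partial U$ is a bijection. Suppose each generator has a size in some well-ordered set, and that for $y\in U$,
\[
dy=\partial y+\sum y'\omega,
\]
where each $y'$ either lies in $U$ or has smaller size than $\partial y$. Then the quotient $X'=X/(U\Omega+(dU)\Omega)$ is free on $G$.

If $d$ does not raise $\Pi$, and $\Pi(\partial y)=\Pi(y)$ for all $y\in U$, then neither the projection $X\to X'$ nor the differential of $X'$ raises $\Pi$.
\end{lem}

\begin{proof}
Consider the endomorphism of the graded module $X/U\Omega$ that fixes $G$ and sends $\partial y$ to $dy$. It is the identity plus a map that lowers size, so it is invertible. This proves that $X'$ is free on $G$. The projection is computed by repeatedly replacing $y\in U$ by $0$ and $\partial y$ by $\sum y'\omega$. These substitutions do not raise $\Pi$.
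\end{proof}

\section{An Example}\label{Example}

We illustrate the source of the number $k+3$ when $k=1$. Nothing in this section is needed for the proof.

Suppose $\nu$ is divisible by 4. The first two cancellations allow us to exchange a $v_1$ for $u^2$ and a $v_0$ for $u$, provided the corresponding binary digit of the exponent is empty. So two $v$'s take us to $\nu+3$. Both digits are now full, and no further exchange is possible. To reach $\nu+4$ we need the term $\theta_{j+1}u'$ in the relation for $\tau_j^2$, which costs two more $v$'s. The costs are therefore
\[
\begin{array}{c|ccccc}
\text{increase in }\nu&0&1&2&3&4\\ \hline
\text{number of $v$'s used}&0&1&1&2&4.
\end{array}
\]
In general there are $k+1$ digits to fill, and the carry costs two more.

Now take $z=h_0^4$, so that $s=t=4$. At most four $v$'s are present, so the steps with $k\ge2$ cannot raise $\nu$. The first two steps raise it by at most 2 using three $v$'s, or by at most 4 using four. So $\rho$ kills every word of order greater than $2\cdot4+2\cdot4-4=12$, and $|R(h_0^4)|\le8$. The actual root invariant is $h_0^3h_3$, in the 7-stem.

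\section{Proof of the General Case}\label{Proof}

We first turn the table above into a filtration. Let $\beta(\nu)$ be the number of ones in the binary expansion of $\nu$. For $k\ge0$, put
\[
\pi_k(\nu)=\beta(\nu\bmod 2^k)+(k+2)\lfloor \nu/2^k\rfloor.
\]

\begin{lem}\label{carry}
Let $a_0,a_1,\dots$ satisfy $1\le a_j\le a_{j+1}\le 2a_j$ and $a_j\le\pi_k(2^j)$. For a word with exponent $\nu$ and factors $\tau_{j_1},\dots,\tau_{j_n}$, put
\[
\Pi=\pi_k(\nu)+a_{j_1}+\dots+a_{j_n}.
\]
Then the differential of $C$ does not raise $\Pi$.
\end{lem}

\begin{proof}
Define $\Pi$ by the same formula on unreduced words, in which a $\tau_j$ may be repeated within one entry. We show that the differential of a word is a sum of unreduced words with no larger $\Pi$, and then that reduction does not raise $\Pi$.

By \eqref{cop}, the coproduct replaces each $\tau_j$ by a single $\tau_i$ with $i\le j$, times an element of $\Theta$. This does not raise $\Pi$.

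The remaining part of the differential replaces $u^\nu$ by a new first entry $(u')^\nu$. By \eqref{unit}, each binary digit $2^j$ of $\nu$ is replaced by $u^{2^i}$ or $\tau_i$ with $i\le j$, times an element of $\Theta$. Consider first the digits with $j<k$. The powers of $u$ they produce have total exponent less than $2^k$. Since $\beta$ is subadditive and $a_i=1$ for $i<k$, these digits contribute at most $\beta(\nu\bmod2^k)$. Now multiply in the replacements of the digits with $j\ge k$, one at a time.
\begin{itemize}
\item A factor $\tau_i$ adds $a_i\le a_j\le\pi_k(2^j)$.
\item A factor $u^{2^i}$ with $i\ge k$ adds $\pi_k(2^i)\le\pi_k(2^j)$.
\item A factor $u^{2^i}$ with $i<k$ adds at most $k+2\le\pi_k(2^j)$.
\end{itemize}
So the total contribution is at most $\pi_k(\nu)$.

It remains to reduce. In the $b$th entry, $u'$ equals $u$ plus the sum of the $\tau_0$'s of the first $b$ entries. So \eqref{rel} replaces $\tau_j^2$ by terms of the forms $\tau_{j+1}$, $\theta_{j+1}\tau_0$ and $\theta_{j+1}u$. The first two do not raise $\Pi$, since $a_{j+1}$ and $a_0$ are at most $2a_j$. For the third, $\pi_k(\nu+1)-\pi_k(\nu)$ equals $-k+(k+2)=2$ if $2^k$ divides $\nu+1$, and is at most 1 otherwise. In both cases it is at most $2a_j$. Each replacement lowers the number of $\tau$'s, so the reduction terminates.
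\end{proof}

The case $k=0$, $a_j=1$ says that $d$ does not raise $2\nu+n$. In other words, $d$ does not lower order.

Formulas \eqref{rel}--\eqref{unit} also show that $d$ does not raise $\ell$. Every term in them that involves an element of $\Theta$ of positive degree lowers $\ell$, and a repeated $\tau_j$ can only arise after such a term. Hence the $\ell$-preserving part of $d$ has two pieces:
\begin{enumerate}
\item[(I)] the cobar differential of $\Lambda\otimes\Theta$, where $\Lambda$ is the exterior Hopf algebra on primitive classes $\tau_j$;
\item[(II)] the terms that remove a nonempty product of the $u_j$ from $u^\nu$ and insert the corresponding product of the $\tau_j$ as a new first entry.
\end{enumerate}

We can now construct the $C_k$. The functions $\nu$, $n$, $\ell$ and $\Pi$ are defined on their generators by counting $v_j$ as $\tau_j$.

\begin{lem}\label{tower}
There are quotients $C\to C_0\to C_1\to\cdots$ of differential graded $\Omega$-modules with the following properties.
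\begin{enumerate}
\item[(a)] $C_k$ is free on the monomials in $u_j$ and $v_j$, $j\ge k$, that are square-free in the $u_j$. For such a monomial $y$,
\begin{equation}\label{koszul}
dy=\sum_{u_j\mid y}v_j\,(y/u_j)+(\text{terms with smaller }\ell).
\end{equation}
\item[(b)] The map $C\to C_0$ does not lower order.
\item[(c)] The map $C_k\to C_{k+1}$ kills the generators divisible by $u_k$. It raises neither $n$ nor $\ell$, nor any function $\Pi$ of Lemma \ref{carry} formed with $\pi_{k+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $C$ is free on the span $V$ of the words whose last entry is not in $\Theta$, together with the words $u^\nu[\ ]$. Piece (I) induces a differential $\partial$ on $V=C\otimes_\Omega\F$.

Write $C^*(-)$ for the cobar complex of a Hopf algebra. By the K\"unneth theorem, concatenation $C^*(\Lambda)\otimes\Omega\to C^*(\Lambda\otimes\Theta)$ is a quasi-isomorphism. Both sides are free over $\Omega$, which is connected in the internal grading, so the map remains a quasi-isomorphism after applying $-\otimes_\Omega\F$. Thus
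\[
H(V,\partial)=\F[u]\otimes\F[v_0,v_1,\dots].
\]
Let $G$ be the set of representing words
\[
u^\nu v_{j_1}\cdots v_{j_n}:=u^\nu[\tau_{j_1}|\cdots|\tau_{j_n}],\qquad j_1\le\dots\le j_n.
\]
Extend $G$ to a basis $G\sqcup U\sqcup\partial U$ of $V$. We may choose it homogeneous for the bidegree, for $\nu$, and for the number of occurrences of each $\tau_j$. Then $\ell$ and all the functions $\Pi$ are defined on this basis, and $\partial$ preserves them.

Apply Lemma \ref{cancel}, taking as size the triple (internal degree, $\ell$, $\nu$) in lexicographic order. Its hypothesis holds because every term of $d-\partial$ either has a coefficient of positive degree in $\Omega$, or lowers $\ell$, or belongs to (II). We obtain $C_0$, and (b) follows.

To check \eqref{koszul}, let $y\in G$ have $n$ factors $\tau_j$. Its internal degree is $\ell(y)$. So an $\ell$-preserving term of $dy$ in $C_0$ has coefficient in $\F$, and hence has exactly $n+1$ factors $v_j$. In $C$, the $\ell$-preserving part of $dy$ is given by (II). The $\ell$-preserving terms in the substitutions of Lemma \ref{cancel} also come from (II), and strictly increase the number of $\tau$'s. Therefore the only contributions are the $\partial$-homology classes of the terms that convert a single $u_j$ to $\tau_j$. These classes are the $v_j(y/u_j)$.

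Given $C_k$, let $U$ be the set of generators divisible by $u_k$, and put $\partial(u_ky)=v_ky$. By \eqref{koszul}, every other term of $d(u_ky)$ lies in $U$ or has smaller $\ell$. So Lemma \ref{cancel} applies with size $\ell$, and gives $C_{k+1}$ satisfying (a).

A function $\Pi$ formed with $\pi_{k+1}$ gives both $u_i$ and $v_i$ the value 1 for $i\le k$. So it is preserved by all the pairings $\partial$ used up to this point, and Lemma \ref{cancel} shows that $C_k\to C_{k+1}$ does not raise it. Finally, $(n,\ell)$ is the bidegree of a generator of $C_k$, and $\Omega$ lies in nonnegative bidegrees. So neither $n$ nor $\ell$ is raised.
\end{proof}

Here is the key estimate.

\begin{prop}\label{key}
Let $y$ be a generator of $C_k$, and let $y'\omega$ be a nonzero term of its image in $C_{k+1}$. Put
\[
M=\nu(y')-\nu(y),\qquad \Delta n=n(y)-n(y'),\qquad \Delta\ell=\ell(y)-\ell(y').
\]
Then $\Delta n$ and $\Delta\ell$ are nonnegative, and
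\[
\Delta n\ge\frac{k+3}{2^{k+1}}\,M,\qquad \Delta\ell\ge\frac{k+1}{2}\,M.
\]
\end{prop}

\begin{proof}
We use Lemma \ref{tower}(c), which gives the nonnegativity at once. Since $y$ has nonzero image, it is not divisible by $u_k$. So $\nu(y)$ and $\nu(y')$ are both divisible by $2^{k+1}$. Form $\Pi$ with $\pi_{k+1}$ in two ways. The choice $a_j=1$ gives, on $y$ and $y'$,
\[
\Pi=n+\frac{k+3}{2^{k+1}}\,\nu.
\]
The choice $a_j=\max(1,2^{j-k})$ also satisfies the hypotheses of Lemma \ref{carry}. Only $v_j$ with $j\ge k$ occur in $y$ and $y'$, so it gives
\[
\Pi=2^{-k}(\ell-\nu)+\frac{k+3}{2^{k+1}}\,\nu=2^{-k}\Bigl(\ell+\frac{k+1}2\,\nu\Bigr).
\]
In both cases $\Pi(y')\le\Pi(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $D=c^2+5c+8$, and let $B$ be the integer part of
\[
2t-s+\frac{(4c+8)t+2^{c+3}s}{D}.
\]
We must show that $R(z)$ has internal degree at most $B$. Choose $L$ with $2^L>\max(B,t)$, and put $T=t+2^L$.

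The only generators of $C_L$ of internal degree at most $T$ are $1$, $u_L$ and $v_L$. For degree reasons, $u_L$ does not occur in their differentials. So projection to $C_L$, followed by taking the coefficient of $u_L$, is a chain map
\[
\rho:C^{*,T}\to\Omega^{*,t},\qquad\text{with}\qquad \rho(u^{2^L}\omega)=\omega.
\]

We claim that $\rho$ kills every word in $C^{s,T}$ of order greater than $B$. By Lemma \ref{tower}(b), it suffices to bound the order of a term $y_0\omega\in C_0^{s,T}$ with nonzero image in $\Omega$. For such a term there are generators $y_k\in C_k$, ending with $y_L=u_L$, such that $y_{k+1}$ occurs in the image of $y_k$. Let $M_k$, $\Delta_kn$ and $\Delta_k\ell$ be the corresponding numbers in Proposition \ref{key}. With $m=2^L-\nu(y_0)$ and $n=n(y_0)$, we have
\begin{equation}\label{budget}
\sum_kM_k=m,\qquad \sum_k\Delta_kn=n\le s,\qquad \sum_k\Delta_k\ell=\ell(y_0)-2^L\le t.
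\end{equation}

The sequence
\[
k\longmapsto (2c+4)\,\frac{k+1}{2}+2^{c+2}\,\frac{k+3}{2^{k+1}}\qquad(k\ge0)
\]
is convex, and takes the value $D$ at both $k=c$ and $k=c+1$. So all its terms are at least $D$. Proposition \ref{key} now gives
\[
D\,M_k\le(2c+4)\,\Delta_k\ell+2^{c+2}\,\Delta_kn,
\]
where for $M_k\le0$ we use only that the right side is nonnegative. Summing and using \eqref{budget}, we get $Dm\le(2c+4)t+2^{c+2}n$. The order of $y_0\omega$ is therefore
\[
2t+2m-n\ \le\ 2t+\frac{(4c+8)t}{D}+\Bigl(\frac{2^{c+3}}{D}-1\Bigr)n.
\]
Since $2^{c+3}\ge D$ and $n\le s$, the order is at most $B$. This proves the claim.

Suppose $R(z)$ had internal degree greater than $B$. By Lemma \ref{compare} and the claim, a representing cocycle $z=\rho(u^{2^L}z)$ would be a coboundary in $\Omega$. This contradicts $z\neq0$.
\end{proof}

\section{Two Complements}\label{Comp}

We first prove Theorem \ref{finite}. Recall that $A(r)_*=A_*/(\xi_i^{2^{r+2-i}})$, where $\xi_i=0$ for $i\ge r+2$. For $1\le m\le r+1$, put
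\[
E_m(r)_*=A(r)_*/(\xi_1,\dots,\xi_{m-1},\ \xi_m^{2^m},\xi_{m+1}^{2^m},\dots).
\]
The $\xi_i$ are primitive in this quotient. Its cohomology $H^*E_m(r)$ is polynomial on the classes $h_{i,j}=[\xi_i^{2^j}]$ with $\xi_i^{2^j}\ne0$, all of which have $j<i$.

We use the following results of Lin and Wilkerson \cite{Lin77,Wilk}. The algebra $H^*A(r)$ is finitely generated, and the cohomology of any finite comodule is a finitely generated module over it. The restriction map $H^*A(r)\to\prod_mH^*E_m(r)$ is finite and has nilpotent kernel.

\begin{proof}[Proof of Theorem \ref{finite}]
We begin with a multiplicative version of the splitting in \cite{LDMA}. Let $\phi(X)=X+X^2$, and write $\phi^{-1}\circ\xi\circ\phi=g=\sum g_iX^{2^i}$. Then
\begin{equation}\label{conj}
g_0=1,\qquad g_i=g_{i-1}^2+\xi_i+\xi_{i-1}.
\end{equation}
By induction on $i$, the $g_i\in A(r)_*$ satisfy the relations of $A(r+1)_*$. So $\xi\mapsto g$ is an ungraded Hopf algebra map $A(r+1)_*\to A(r)_*$. We have $\phi(g(1))=\xi(\phi(1))=0$ and $g(1)\equiv1$ modulo nilpotents, so $g(1)=1$. Setting $x=1$ therefore gives a ring homomorphism
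\[
\kappa:\mathcal R=H^*(A(r+1);\F[x])\longrightarrow H^*A(r).
\]
It preserves cohomological degree, but not internal degree.

The class $x^q$, with $q=2^{r+2}$, is primitive and has $\kappa(x^q)=1$. So $\kappa$ extends to $\mathcal R[x^{-q}]$. An inner automorphism of $\operatorname{Spec}A_*$ acts trivially on cohomology, so $\kappa$ sends the image of $z\in H^*A$ to its restriction $\bar z\in H^*A(r)$.

The quotient $\mathcal R/x^q\mathcal R$ embeds in the cohomology of the finite comodule $\F[x]/x^q$. In each cohomological degree, the internal degrees of $\mathcal R$ are bounded above. So by the graded Nakayama lemma, $\mathcal R$ is a finitely generated module over $(H^*A(r+1))[x^q]$.

For $y\in\mathcal R^{s,T}$, say that the component of $\kappa(y)$ in internal degree $t$ has \emph{defect} $T+2s-3t$. Defects add under multiplication. We claim that for $y\in H^*A(r+1)$, every component of positive defect is nilpotent modulo $h_0$.

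By \eqref{conj}, our Hopf algebra map induces maps $E_m(r+1)_*\to E_m(r)_*$. These send $h_{i,j}$ to a sum of classes $h_{i',j'}$ with $i'+j'\ge i+j-1$. Put $e=i'+j'$. Unless $h_{i',j'}=h_{1,0}$, we have $i'\ge2$, and the internal degrees satisfy
\[
\deg h_{i,j}+2\ \le\ 2^{e+1}+1\ \le\ \tfrac94\,2^{e}\ \le\ 3\deg h_{i',j'}.
\]
So a component of positive defect restricts into the ideal generated by $h_0$ in every $H^*E_m(r)$. By lying over, it belongs to every prime of $H^*A(r)$ containing $h_0$. This proves the claim.

Choose $b$ so that $h_0^b$ kills all the $h_0$-power torsion in $H^*A(r)$. Express elements of $\mathcal R$ in terms of finitely many algebra and module generators, apply $\kappa$, and expand. By the claim, a term that is nonzero modulo $h_0^b$ has boundedly many factors of positive defect. Hence there is a constant $K$ such that, for every homogeneous $y\in\mathcal R$, the components of $\kappa(y)$ of defect greater than $K$ lie in $(h_0^b)$.

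Now let $z\in H^{s,t}A$ be as in the theorem. It is $h_0$-power torsion by Adams' vanishing line, so $\bar z\notin(h_0^b)$. Let $N$ be the largest multiple of $q$ with $N\le|R(z)|-|z|$. Then $z$ vanishes with coefficients in $\F[x^{\pm1}]/x^N\F[x]$. So $z=x^Ny$ in $\mathcal R[x^{-q}]$ for some $y\in\mathcal R^{s,t+N}$. The class $\kappa(y)=\bar z$ has defect $N-2|z|$, which is therefore at most $K$. We conclude that $|R(z)|\le3|z|+K+q$.
\end{proof}

For Theorem \ref{top} we use the equivariant description of the root invariant due to Bruner and Greenlees \cite{BG}. Let $\sigma$ be the sign representation of $C_2$ and $a:S^{-\sigma}\to S^0$ its Euler class. If $|\alpha|=j$, then $|R(\alpha)|-j$ is the largest $k$ for which $\alpha$ is the geometric fixed point map of an element of $\pi^{C_2}_{j+k\sigma}S^0$.

We also need three results of Hu and Kriz on the Real Brown--Peterson spectrum \cite{HK}.
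\begin{itemize}
\item The geometric fixed point spectrum of $\BPR$ is $H\F$.
\item The spectrum $\BPR\wedge\BPR$ is the wedge of the unit copy of $\BPR$ and of suspensions of $\BPR$ by multiples of $1+\sigma$.
\item The ring $\pi^{C_2}_\star\BPR$ is generated by $a$ and classes $\bar v_nu^{-m}$, where $n\ge0$ and $2^{n+1}\mid m$. Here $|u|=1-\sigma$ and $|\bar v_n|=(2^n-1)(1+\sigma)$. The class $\bar v_nu^{-m}$ is killed by $a^{2^{n+1}-1}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{top}]
Call $k-j$ the \emph{excess} of the degree $j+k\sigma$. A monomial $a^cu^{-m}\bar v^I$ in $\pi^{C_2}_\star\BPR$ has excess $2m-c$. If $m>0$, it is divisible by a generator $\bar v_nu^{-m}$ with $2^{n+1}\le m$, so it vanishes when $c\ge m-1$. Two facts follow. First, the groups of excess 1 are zero. Second, a class of even excess $E\ge2$ is killed by $a^{E/2-1}$, since its monomials have $m\ge E/2$ and $c=2m-E$.

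Let $I$ be the fiber of $S^0\to\BPR$. The geometric fixed points of the tower $I^{\wedge i}$ form the classical Adams tower. The layer $I^{\wedge i}\wedge\BPR$ is a wedge of spectra $\Sigma^{d(1+\sigma)-i}\BPR$. So its homotopy in degree $j+k\sigma$ is a sum of groups of excess $k-j-i$.

Put $j=|\alpha|$, and suppose $|R(\alpha)|\ge2j+2^s$. We show for $0\le i\le s$ that $\alpha$ is the geometric fixed point map of an element that lifts to $\pi^{C_2}_{j+k\sigma}I^{\wedge i}$, with $k-j-i=2^{s-i}$. For $i=0$ this is the hypothesis, after multiplying by a power of $a$. Multiplication by $a$ does not change geometric fixed points.

Given such a lift with $i<s$, put $E=2^{s-i}$ and multiply by $a^{E/2-1}$. The product vanishes in $I^{\wedge i}\wedge\BPR$, so it lifts to $I^{\wedge(i+1)}$. The new value of $k-j-(i+1)$ is $E/2$, as required.

When $i=s$, the excess is 1, so the element lifts once more. Hence $\alpha$ has Adams filtration greater than $s$, a contradiction.
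\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{A periodicity theorem in homological algebra}, Proc. Cambridge Philos. Soc. \textbf{62} (1966), 365--377.

\bibitem{Bruner} R.~R. Bruner, \emph{Some remarks on the root invariant}, Stable and Unstable Homotopy, Fields Inst. Commun. \textbf{19} (1998), 31--37.

\bibitem{BG} R.~R. Bruner and J.~P.~C. Greenlees, \emph{The Bredon--L\"offler conjecture}, Experiment. Math. \textbf{4} (1995), 289--297.

\bibitem{HW} J. Hahn and D. Wilson, \emph{Real topological Hochschild homology and the Segal conjecture}, Adv. Math. \textbf{387} (2021).

\bibitem{HLSX} M.~J. Hopkins, J. Lin, X.~D. Shi and Z. Xu, \emph{Intersection forms of spin 4-manifolds and the Pin(2)-equivariant Mahowald invariant}, arXiv:1812.04052.

\bibitem{HK} P. Hu and I. Kriz, \emph{Real-oriented homotopy theory and an analogue of the Adams--Novikov spectral sequence}, Topology \textbf{40} (2001), 317--399.

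\bibitem{Jones} J.~D.~S. Jones, \emph{Root invariants, cup-$r$-products and the Kahn--Priddy theorem}, Bull. London Math. Soc. \textbf{17} (1985), 479--483.

\bibitem{Lin77} W.~H. Lin, \emph{Cohomology of sub-Hopf-algebras of the Steenrod algebra} I, II, J. Pure Appl. Algebra \textbf{10} and \textbf{11} (1977).

\bibitem{Lin80} W.~H. Lin, \emph{On conjectures of Mahowald, Segal and Sullivan}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 449--458.

\bibitem{LDMA} W.~H. Lin, D.~M. Davis, M.~E. Mahowald and J.~F. Adams, \emph{Calculation of Lin's Ext groups}, Math. Proc. Cambridge Philos. Soc. \textbf{87} (1980), 459--469.

\bibitem{MR} M.~E. Mahowald and D.~C. Ravenel, \emph{The root invariant in homotopy theory}, Topology \textbf{32} (1993), 865--898.

\bibitem{MS} M.~E. Mahowald and P. Shick, \emph{Periodic phenomena in the classical Adams spectral sequence}, Trans. Amer. Math. Soc. \textbf{300} (1987), 191--206.

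\bibitem{Shick} P. Shick, \emph{On a conjecture of Mahowald on the cohomology of finite sub-Hopf algebras of the Steenrod algebra}, arXiv preprint, 2019.

\bibitem{Shick26} P. Shick, \emph{Algebraic redshift in the $C_2$-equivariant Adams spectral sequence}, arXiv:2604.15548.

\bibitem{Sk} E. Sk\"oldberg, \emph{Morse theory from an algebraic viewpoint}, Trans. Amer. Math. Soc. \textbf{358} (2006), 115--129.

\bibitem{Wilk} C. Wilkerson, \emph{The cohomology algebras of finite dimensional Hopf algebras}, Trans. Amer. Math. Soc. \textbf{264} (1981), 137--150.

\end{thebibliography}

\end{document}
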